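\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath,bm}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Saturation of passive scalar exponents in peripheral regions of random flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how moments of a passive scalar decrease with the distance from a no-slip
wall, outside the diffusive boundary layer of a short-correlated random flow. In two
dimensions we prove that all moments above a finite order have the same exponent, and we
express it through the principal eigenvalue of an ordinary differential operator. The
exponent depends on the flow and always exceeds the diffusionless value $3$. For the
single-harmonic flow of Chernykh and Lebedev, saturation holds from the third moment on.
The exponent is about $3.92$, or $3.16$ if diffusion along the wall is neglected. For this
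flow, the exponents those authors proposed for the scalar and for its integral along the wall
fail asymptotically at every order $n\ge2$. In higher dimensions we prove that the exponents
are bounded for nondegenerate flows, and we give a three-dimensional flow for which they all
equal $3$.
\end{abstract}

\maketitle

\section{Introduction}

A random flow mixes a passive scalar quickly in the interior of a vessel and slowly near
the walls, where the velocity vanishes. If molecular diffusion is weak, the unmixed scalar
collects in a thin diffusive layer and has to cross the adjacent peripheral region to reach
the bulk \cite{CL03}. There the velocity is smooth, its tangential and normal components
grow as $z$ and $z^2$ with the distance $z$ from the wall, and it is short correlated on
the time scale of the scalar. The problem is therefore an inhomogeneous version of the
Kraichnan model \cite{FGV}. Its basic characteristics are the exponents in
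$\langle\theta^n\rangle\sim z^{-\eta_n}$ and $\langle\Theta^n\rangle\sim z^{-\zeta_n}$, where
$\theta$ is the scalar and $\Theta$ is its average along the wall.

Lebedev and Turitsyn \cite{LT} neglected diffusion outside the layer and obtained
$\eta_n=3$ for all $n$. Their theory was examined numerically in Refs.~\cite{SH,BDM}, and a
mean shear was added in Ref.~\cite{SY}. Chernykh and Lebedev \cite{CL08,CL} then found in
simulations that diffusion matters outside the layer too, because the scalar is carried by
narrowing tongues. From a closure assumption they derived, in $d$ dimensions,
\begin{equation}
\zeta_n=2n-1/2+\sqrt{2n+1/4},\qquad \eta_n=\zeta_n-(n-1)(d-1).
\label{CLformula}
\end{equation}
We know of no later determination of these exponents that takes diffusion into account.
The recent rigorous study \cite{FLN} of white-in-time flows between walls concerns the mean
heat flux.

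Here we treat the model without a closure. For $d=2$ we prove that $\eta_n$ is exactly
constant above a finite order, and we find the constant. We also bound $\zeta_n$ from both
sides. For $d\ge3$ we prove that $\eta_n$ is bounded and that $\zeta_n$ grows with a slope
below $1$. Thus Eq.~(\ref{CLformula}) does not give the asymptotic exponents of the flows
of Ref.~\cite{CL} in any dimension.

High moments are produced by rare pieces of tongues that leave the layer undiluted. An
analogous mechanism saturates the decay rates of moments in an unbounded linear flow, as
found by Son \cite{Son} and by Balkovsky and Fouxon \cite{BF}. In a nonlinear flow it
competes with large-scale modes \cite{HV}, and the main difficulty is to exclude them. We do
so by showing that incompressibility makes the correlation function of $k$ separated points
decay at least as $z^{-k-2+o(1)}$. To connect separated and close points we use Lyapunov
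functions built from the linearized flow. This idea is due to Baxendale and Stroock
\cite{BS}, and it was adapted to weak diffusion in Ref.~\cite{BBP}.

Section \ref{sec:theory} defines the model and states the results. Section \ref{sec:est}
contains the lower and upper estimates of the moments. Section \ref{sec:flows} treats
particular flows and higher dimensions. The Conclusion discusses the relation to simulations
and the questions left open.

\section{Theoretical Description}
\label{sec:theory}

The fluid fills the region $z>0$ and is periodic in the $d-1$ coordinates $\bm x$ along the
wall. Let $\kappa$ be the molecular diffusivity, $\mu z^4$ the eddy diffusivity normal to the
wall, and $L$ the scale of the flow along it. We measure $z$ in units of the layer thickness
$r_{bl}=(\kappa/\mu)^{1/4}$, time in units of $(\kappa\mu)^{-1/2}$, and $\bm x$ in units of
$L/2\pi$. Then
\begin{gather}
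\partial_t\theta+\bm v\cdot\nabla\theta=\partial_z^2\theta+\varepsilon\nabla_x^2\theta,
\qquad \varepsilon=(2\pi r_{bl}/L)^2,
\label{pde}\\
\bm v=\sum_\nu\xi_\nu(t)\bm V_\nu,\qquad
\bm V_\nu=\big(2z\bm f_\nu(\bm x),\,-z^2\nabla\cdot\bm f_\nu\big),\qquad
\langle\xi_\nu(t)\xi_{\nu'}(t')\rangle=2\delta_{\nu\nu'}\delta(t-t').
\label{flow}
\end{gather}
The Gaussian noises $\xi_\nu$ act in the Stratonovich sense. The fields $\bm f_\nu$ form
finitely many pairs $\bm A\cos(\bm k\cdot\bm x)$, $\bm A\sin(\bm k\cdot\bm x)$ with
$\bm k\ne0$, normalized by $\sum_\nu(\nabla\cdot\bm f_\nu)^2=1$. For $d=2$ we take $L$ to be
the least period, so the wave numbers are integers with greatest common divisor $1$. As in
Ref.~\cite{CL}, Eq.~(\ref{flow}) is used at all heights and the bulk is at $z=\infty$. The
scalar equals $1$ at the wall and $0$ in the bulk.

The case $\varepsilon>0$ is the model of Ref.~\cite{CL}. We also treat $\varepsilon=0$, the
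boundary-layer approximation suited to heights much smaller than $L$. The two cases are
distinguished by
\begin{equation}
\gamma=1\quad(\varepsilon>0),\qquad \gamma=2\quad(\varepsilon=0).
\end{equation}

\subsection{Correlation Functions}

We define the stationary scalar through backward trajectories (see, e.g., Ref.~\cite{DE}),
\begin{equation}
d\bm r=\sqrt2\sum_\nu\bm V_\nu(\bm r)\circ dW_\nu+\sqrt2\,(\sqrt\varepsilon\,d\bm B_x,\,dB_z).
\label{sde}
\end{equation}
The standard Wiener processes $W_\nu$ represent the flow, and $\bm B$ is the molecular noise.
A particle lives until it hits the wall or escapes to infinity. The value $\theta(\bm r)$ is
the probability, at fixed $W$, that the particle started at $\bm r$ hits the wall. Hence
$0\le\theta\le1$, and $\langle\theta^n\rangle$ does not increase with $n$.

The function $F_n=\langle\theta(\bm r_1)\cdots\theta(\bm r_n)\rangle$ is the probability that
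$n$ particles, with common $W$ and independent $\bm B$, all hit the wall. It satisfies
\begin{equation}
\mathcal LF_n=0,\qquad
\mathcal L=\sum_\nu\Big(\sum_i\bm V_\nu(\bm r_i)\cdot\nabla_i\Big)^2
+\sum_i\big(\partial_{z_i}^2+\varepsilon\nabla_{x_i}^2\big).
\label{gen}
\end{equation}
On functions of a single height, $\mathcal L=\partial_z(1+z^4)\partial_z$. Therefore
\begin{equation}
\langle\theta\rangle=\frac{2\sqrt2}{\pi}\int_z^\infty\frac{dz'}{1+z'^4}\asymp z^{-3}
\qquad(z\ge1).
\label{mean}
\end{equation}

We put $\eta_n=-\lim_{z\to\infty}\ln\langle\theta^n\rangle/\ln z$ and define $\zeta_n$ in the
same way for $\Theta$. An inequality for an exponent refers to both the upper and the lower
limit, and an equality includes the existence of the limit. Constants $C$ may depend on the
flow, $\varepsilon$, the number of points and the chosen exponents, but not on the height.
The sign $\asymp$ means that a ratio lies between $C^{-1}$ and $C$.

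\subsection{Close Trajectories}

Let $y=\ln z$, and let $\bm\varrho=(\bm a,b)$ be the differences of $\bm x$ and $y$ between two
close fluid particles. To first order in $\bm\varrho$, the field $\bm V_\nu$ acts on the pair
as $z(2\bm f_\nu\cdot\nabla_x+Y_\nu)$, where
\begin{equation}
Y_\nu=-(\nabla\cdot\bm f_\nu)\partial_y
+2\big[(\bm a\cdot\nabla)\bm f_\nu+b\bm f_\nu\big]\cdot\partial_{\bm a}
-\big[b\,\nabla\cdot\bm f_\nu+(\bm a\cdot\nabla)\nabla\cdot\bm f_\nu\big]\partial_b .
\label{Y}
\end{equation}
On functions of $(y,\bm\varrho)$ the sum of the squares of these fields is $z^2\mathcal M$, with
$\mathcal M=\sum_\nu[Y_\nu^2-(\nabla\cdot\bm f_\nu)Y_\nu+2Y_\nu']$. Here $Y_\nu'$ is obtained by
applying $\bm f_\nu\cdot\nabla_x$ to the coefficients of $Y_\nu$. The dependence on $\bm x$
cancels within each cosine--sine pair. An operator of this kind appears in Ref.~\cite{LT}.

In the clock $ds=z^2dt$ the generator is $\mathcal M$. Denote by $y_s$ the increment of $y$
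and write $\bm\varrho_s=J_s\bm\varrho_0$. The process $(y_s,J_s)$ has stationary independent
increments, multiplicative for $J$. The component $y_s$ is a Brownian motion with generator
$\partial_y^2+3\partial_y$. Equation (\ref{Y}) gives $J_s=e^{-y_s/d}G_s$ with $\det G_s=1$. We
write $\E$ for averages over trajectories.

For the rest of this subsection $d=2$. Put $c_0=\sum f_\nu^2$ and $c_2=\sum(f_\nu'')^2$. We have
$\sum(f_\nu')^2=-\sum f_\nu f_\nu''=1$, and products of an even and an odd derivative sum to
zero. Therefore
\begin{equation}
\mathcal M=X_0^2-3X_0+4c_0(b\partial_a)^2+c_2(a\partial_b)^2
+2(b\partial_a\,a\partial_b+a\partial_b\,b\partial_a),\qquad
X_0=-\partial_y+2a\partial_a-b\partial_b .
\label{M}
\end{equation}
Introduce polar coordinates $(\varrho,\varphi)$ in the $(a,b)$ plane and the operators
\[
X_1=a\partial_a-b\partial_b,\qquad X_2=b\partial_a+a\partial_b,\qquad
X_3=a\partial_b-b\partial_a .
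\]
On functions $e^{-(p+\beta/2)y}\varrho^{-\beta}g(\varphi)$ one has $X_0=p+\frac32X_1$,
$X_1=-\beta\cos2\varphi-\sin2\varphi\,\partial_\varphi$,
$X_2=-\beta\sin2\varphi+\cos2\varphi\,\partial_\varphi$ and $X_3=\partial_\varphi$. After a constant
rescaling of $a$ that equalizes the coefficients of $(b\partial_a)^2$ and $(a\partial_b)^2$,
\begin{equation}
\mathcal M=p(p-3)+3\big(p-\tfrac32\big)X_1+\tfrac94X_1^2
+(\sqrt\chi+1)X_2^2+(\sqrt\chi-1)X_3^2,\qquad \chi=c_0c_2\ge1 .
\label{circle}
\end{equation}
The flow enters only through $\chi$, which equals $1$ for a single harmonic.

The operator (\ref{circle}) is elliptic on the circle. It has a simple principal eigenvalue
$\Lambda(p,\beta)$, analytic in both arguments, with a positive eigenfunction. Consequently,
uniformly in $s\ge0$ and in the unit vector $\bm e$,
\begin{equation}
\E\big[e^{-py_s}|G_s\bm e|^{-\beta}\big]\asymp e^{\Lambda(p,\beta)s},
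\qquad\text{and}\qquad
\E\big[e^{-py_s}\|G_s\|^{-\beta}\big]\asymp e^{\Lambda(p,\beta)s}\quad\text{if }0\le\beta<1 .
\label{growth}
\end{equation}
The second relation follows from the first because
$\int|G\bm e|^{-\beta}d\varphi\asymp\|G\|^{-\beta}$ for $0\le\beta<1$. By H\"older's inequality
$\Lambda$ is convex.

The substitution $\bm e\to G\bm e/|G\bm e|$ has Jacobian $|G\bm e|^{-2}$, and $G^{-1}$ has the
same singular values as $G$. Hence
$\int|G\bm e|^{-\beta}d\varphi=\int|G\bm e|^{\beta-2}d\varphi$ and
$\Lambda(p,\beta)=\Lambda(p,2-\beta)$. This is the known symmetry of generalized Lyapunov
exponents \cite{Van,Tex}.

Since $\Lambda(p,0)=p(p-3)$, convexity gives $\Lambda\le p(p-3)$ for $0\le\beta\le2$. The trial
function $g=1$ gives $\Lambda\ge p^2-C(1+p)$ for $p>0$. Thus the equation
\begin{equation}
\Lambda\big(p(\beta),\beta\big)=0
\label{pdef}
\end{equation}
has a unique root $p(\beta)\ge3$. We have $\Lambda<0$ for $0<p<p(\beta)$ and
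$\partial_p\Lambda>0$ for $p\ge p(\beta)$. The function $p(\beta)$ is analytic, concave and
symmetric about $\beta=1$, with $p(0)=3$ and $p'(1)=0$.

We also need the inequality
\begin{equation}
p'(0)>3/2 .
\label{slope}
\end{equation}
Put $c=\cos2\varphi$. First-order perturbation theory at $p=3$, $\beta=0$ gives
\[
3p'(0)=\overline{\mathcal M\ln\varrho}
=\tfrac92+\tfrac92\,\overline{c}+\big(2\sqrt\chi-\tfrac52\big)\overline{c^2}.
\]
The bar is the average with the stationary density of $\varphi$, which is proportional to
\[
Q^{-1/2}\exp\Big[\frac94\int_0^c\frac{dc'}{Q(c')}\Big],\qquad
Q(c)=\tfrac94(1-c^2)+(\sqrt\chi+1)c^2+\sqrt\chi-1 .
\]
As $Q$ is even, $\overline c>0$, which settles the case $\sqrt\chi\ge5/4$. If $\sqrt\chi<5/4$,
then $Q\le5/2$, and pairing $c$ with $-c$ gives
$\overline c\ge\overline{|c|\tanh(0.9|c|)}\ge0.7\,\overline{c^2}$. This proves
Eq.~(\ref{slope}).

\subsection{Exponents}

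Our main result is that for every two-dimensional flow (\ref{flow})
\begin{equation}
\boxed{\ \eta_n=\eta_*\equiv\max_{0\le\beta\le1}\big[p(\beta)-(\gamma-\tfrac12)\beta\big]
\quad\text{for all real }n\ge n_0\equiv\big\lceil p(1)-\tfrac32\big\rceil\ }
\label{main}
\end{equation}
Here $n_0\ge2$, since $p(1)>3$. Furthermore, for every integer $n\ge2$,
\begin{equation}
3<\eta_n\le\eta_*,\qquad
\min\big\{n+2,\ p(1)+\tfrac12\big\}\le\zeta_n\le p(1)+\frac{n-1}{2}.
\label{second}
\end{equation}

The exponent $\eta_*$ is not universal. At $\beta=1$ the operators $X_1,X_2,X_3$ are
antisymmetric in $L^2(d\varphi)$. Also $\|X_2g\|^2+\|X_3g\|^2\ge C^{-1}\|g\|^2$, because $X_2$
does not annihilate constants. Hence $\Lambda(p,1)\le p(p-3)-C^{-1}(\sqrt\chi-1)$, and
$\eta_*\ge p(1)-3/2$ tends to infinity with $\chi$.

For $d\ge3$, suppose that the Gaussian vector
$(\bm f,\nabla\bm f,\nabla\nabla\cdot\bm f)$, where $\bm f=\sum\xi_\nu\bm f_\nu$, is
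nondegenerate at a point. We then prove
\begin{equation}
\sup_n\eta_n<\infty,\qquad \limsup_{n\to\infty}\frac{\zeta_n}{n}\le\frac{d-1}{d}.
\label{higher}
\end{equation}

\section{Estimates}
\label{sec:est}

\subsection{Tongues}
\label{sec:tongues}

We first bound the moments from below, in any dimension. Fix $0<\sigma\le\gamma$ and $\eta>0$,
and suppose that for some $s$
\begin{equation}
I(s)\equiv\E\big[e^{-\eta y_s};\ e^{\sigma y_s}\|J_s\|\le\tfrac12\big]>1 .
\label{crit}
\end{equation}
We claim that, for every $n$ and all large $z$,
\begin{equation}
F_n\ge C^{-1}z^{-\eta}
\label{lower}
\end{equation}
whenever the $n$ points lie within a distance $\varrho\le z^{-\sigma}$ of a point at height $z$.
Taking coincident points, or integrating over $n-1$ horizontal separations, we then get
\begin{equation}
\eta_n\le\eta,\qquad \zeta_n\le\eta+\sigma(d-1)(n-1).
\label{lowerexp}
\end{equation}

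To prove the claim, start a reference fluid particle, without molecular noise, at the central
point, and use its height $z$ and its clock. Let $\bm\varrho_i$ be the separations of the $n$
particles from it, and put $\bm w_i=z^\sigma\bm\varrho_i/K$ with a constant $K\ge1$. In the
linearized flow $\bm w_i(s)=e^{\sigma y_s}J_s\bm w_i(0)$. The exact equations for $\bm w_i$ have
two kinds of additional terms. The nonlinear ones are $O(Kz^{-\sigma})$ for bounded
$\bm w_i$. The molecular ones are $O(z^{\sigma-\gamma}/K)$, since in this clock the molecular
noise has amplitude $\sqrt{2\varepsilon}\,z^{-1}$ in $\bm x$ and $\sqrt2\,z^{-2}$ in $y$.

Both kinds are small if we take $K$ large and then restrict the initial height to $z\ge h$ with
$h$ large. Solutions of stochastic equations depend continuously on the coefficients. So, with
probability as close to $1$ as we wish, all $\bm w_i(s)$ are within $1/2$ of their linearized
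values, uniformly in the initial data $|\bm w_i(0)|\le1$.

Choose $Y$ so large that Eq.~(\ref{crit}) still holds with the extra restriction $|y_s|\le Y$.
Call a step of duration $s$ successful if $|y_s|\le Y$, all particles survive, and all
$|\bm w_i(s)|\le1$. For large $K$ and $h$ we have
$\E[e^{-\eta y_s};\ \text{success}]\ge1$.

Repeat the steps until the first failure, or until the reference height $z_j$ after $j$ steps
falls below $h$. The sequence $z_j^{-\eta}$, set to zero after a failure, is a submartingale
bounded by $(he^{-Y})^{-\eta}$. If the process never stops, the sequence tends to zero, since
$y$ has positive drift. Therefore a successful descent below $h$ has probability at least
$(he^{-Y})^{\eta}z^{-\eta}$. At its end the particles lie in a fixed compact set, from which the
molecular noise takes all of them to the wall with probability bounded away from zero. This
proves Eq.~(\ref{lower}). The order $n$ affects only the constants.

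Now let $d=2$ and $1/2<\sigma\le\gamma$. We show that Eq.~(\ref{crit}) holds whenever
\begin{equation}
\eta>\max_{0\le\beta\le1}\big[p(\beta)-(\sigma-\tfrac12)\beta\big].
\label{etasigma}
\end{equation}
Put $N_s=-\ln(e^{\sigma y_s}\|J_s\|)$ and
$\ell(\beta)=\Lambda(\eta+(\sigma-\frac12)\beta,\beta)$. By Eq.~(\ref{growth}),
$\E\,e^{-\eta y_s+\beta N_s}\asymp e^{\ell(\beta)s}$ for $0\le\beta<1$. The function $\ell$ is
convex and positive on $[0,1]$. Moreover $\ell'(1)=(\sigma-\frac12)\partial_p\Lambda>0$, since
$\partial_\beta\Lambda$ vanishes at $\beta=1$. Taking $\beta$ slightly above the minimum point
of $\ell$ on $[0,1]$, we obtain
\[
0<\beta<1,\qquad \ell'(\beta)>0,\qquad \ell(\beta)-\beta\ell'(\beta)>0 .
\]
Under the normalized weight $e^{-\eta y_s+\beta N_s}$, the exponential Chebyshev inequality
shows that $N_s/s\to\ell'(\beta)$ in probability. Hence
$I(s)\ge\exp\{s[\ell(\beta)-\beta\ell'(\beta)-o(1)]\}\to\infty$.

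The choice $\sigma=\gamma$ gives $\eta_n\le\eta_*$. The limit $\sigma\to1/2$ gives
$\zeta_n\le p(1)+(n-1)/2$.

\subsection{Separated Points}
\label{sec:separated}

In the rest of Sec.~\ref{sec:est} we take $d=2$ and bound the moments from above. Let
$\mathcal C$ be a compact set of configurations of $k$ distinct points in $z>0$. We show that for
any $\alpha<k+2$
\begin{equation}
F_k\le CZ^{-\alpha}
\label{sep}
\end{equation}
on the configurations obtained from $\mathcal C$ by multiplying all heights by $Z\ge1$.

The first step is that the total amount $M=\int\theta\,dx\,dz$ of scalar in a period cell has
finite moments of all orders. Let $T$ be the lifetime of a particle, and define the random
quantity
\[
m(t)=\int d\bm r\ \mathrm{Prob}_{\bm r}\{T>t,\ z(t)\le1\mid W\}.
\]
For fixed $W$ and $\bm B$, the flow (\ref{sde}) is injective and preserves area on the set of
surviving points \cite{Kun}. Therefore $m(t)\le2\pi$.

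The function $\int_z^\infty z'dz'/(1+z'^4)$ is bounded and positive, and $\mathcal L$ maps it to
$-1$. So $\E T$ is bounded uniformly in the starting point, and $T$ has a uniformly exponential
tail. The diffusion in $z$ is symmetric with respect to $dz$, whence
$\langle m(t)\rangle=2\pi\int_0^1\mathrm{Prob}_z\{T>t\}\,dz\le Ce^{-t/C}$. Combined with
$m\le2\pi$, this shows that every norm $\langle m(t)^N\rangle^{1/N}$ decays exponentially.

Take a smooth $\psi(z)$ with $\psi(0)=1$ and $\psi=0$ for $z\ge1$. The final value of $\psi$ on
a trajectory is $1$ if it hits the wall and $0$ if it escapes. Apply It\^o's formula to $\psi$,
average over $\bm B$, and integrate over a bounded set of starting points. The amount of scalar
in this set is then at most
\[
C+C\int_0^\infty m\,dt+\sum_\nu\int_0^\infty m_\nu\,dW_\nu ,
\]
with adapted integrands $|m_\nu|\le Cm$. The Minkowski and Burkholder--Davis--Gundy
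inequalities bound all its moments independently of the set. Thus $\langle M^N\rangle<\infty$
for every $N$.

Let $M_Z$ be the amount of scalar at heights $Z/C<z<CZ$. Equation (\ref{mean}) gives
$\langle M_Z\rangle\le CZ^{-2}$. By H\"older's inequality, for any $0<\delta<1$,
\begin{equation}
\langle M_Z^k\rangle\le\langle M_Z\rangle^{1-\delta}
\big\langle M^{1+(k-1)/\delta}\big\rangle^{\delta}\le CZ^{-2+2\delta}.
\label{mass}
\end{equation}

The second step converts this integral bound into a pointwise one. We check that the fields
$\bm V_\nu$, acting simultaneously on $k$ distinct points, span $\mathbb R^{2k}$ together with
their commutators. Their complex combinations have stream functions $\Psi_{2,\pm j}$, where
$\Psi_{l,j}=z^le^{\mathrm ijx}$ and $j$ runs over the wave numbers of the flow. Commutators
correspond to the Poisson brackets
\[
\{\Psi_{l,j},\Psi_{l',j'}\}=\mathrm i\,(lj'-l'j)\,\Psi_{l+l'-1,\,j+j'} .
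\]
The algebra contains $\Psi_{3,0}\propto\{\Psi_{2,j},\Psi_{2,-j}\}$. The bracket with $\Psi_{3,0}$
raises $l$ by $2$ whenever $j\ne0$. So we can always arrange $lj'\ne l'j$, and add any two nonzero
wave numbers whose sum is nonzero. Since their greatest common divisor is $1$, the algebra
contains $\Psi_{l,j}$ for every $j\ne0$ and all $l$ in some progression $l_j,l_j+2,\dots$.

If the span were not full, there would be numbers $\lambda_i,\lambda_i'$, not all zero, with
\[
\sum_ie^{\mathrm ijx_i}z_i^{\,l}\big(\mathrm ij\lambda_i+l\lambda_i'/z_i\big)=0
\]
for all these $l$ and $j$. The sequences $z^l$ and $lz^l$ for different $z$ are linearly
independent. Hence $\sum\lambda_ie^{\mathrm ijx_i}=\sum\lambda_i'e^{\mathrm ijx_i}=0$ within each
group of points of equal height. The $x_i$ in a group are distinct, so taking $j=1,\dots,k$
forces $\lambda_i=\lambda_i'=0$, a contradiction.

Let $\mathcal O$ be a small neighborhood of $\mathcal C$. H\"ormander's theorem \cite{Hor,RS} now
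shows that $F_k$ is smooth at distinct points. His subelliptic estimate, with the Sobolev
embedding, gives for some $r>2$
\begin{equation}
\|u\|_{L^r}\le C\Big(\sum_\nu\|V_\nu u\|_{L^2}+\|u\|_{L^2}\Big),\qquad
u\in C_c^\infty(\mathcal O),
\label{sob}
\end{equation}
where $V_\nu$ denotes the $k$-point field. In the variables $z_i/Z$, Eq.~(\ref{gen}) becomes
\[
\Big[\sum_\nu V_\nu^2+\sum_i\big(Z^{-4}\partial_{z_i}^2+\varepsilon Z^{-2}\partial_{x_i}^2\big)\Big]F_k=0 .
\]
This is a sum of squares of divergence-free fields, bounded on $\mathcal O$ uniformly in $Z\ge1$.
Multiply by $\psi^2F_k^{2N-1}$, with $N\ge1$ and a cutoff $\psi$, integrate by parts, and drop the
nonnegative molecular terms on the left. We get
$\sum_\nu\|V_\nu(\psi F_k^N)\|_{L^2}^2\le CN^2\|F_k^N\nabla\psi\|_{L^2}^2$.

This inequality and Eq.~(\ref{sob}) are the two inputs of Moser's iteration \cite{SC}. It yields
$\sup_{\mathcal C}F_k\le C\int_{\mathcal O}F_k$, with $C$ independent of $Z$. The integral, taken in
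the rescaled variables, is at most $Z^{-k}\langle M_Z^k\rangle$. Equation (\ref{mass}) now proves
Eq.~(\ref{sep}).

\subsection{Close Pairs}

Fix exponents satisfying
\begin{equation}
0<\beta<1,\qquad 3\le\alpha<\min\{k+2,\ p(\beta)+\beta/2\}.
\label{range}
\end{equation}
Put $\eta=\alpha-\gamma\beta$ and $\Lambda=\Lambda(\alpha-\beta/2,\beta)<0$. For two particles let
$z$ be the height of the first and $\bm\varrho$ their separation. We construct a function
$u\asymp z^{-\alpha}(\varrho+z^{-\gamma})^{-\beta}$ that decreases on average while $\varrho$ is
small.

In terms of $\bm w=z^\gamma\bm\varrho$, the leading part of $z^{-2}\mathcal L$ is
\[
\mathcal A=\mathcal M+D(\bm e_0\cdot\nabla_w)^2 .
\]
For $\gamma=1$ the unit vector $\bm e_0$ is along $a$ and $D=2\varepsilon$. For $\gamma=2$ it is along
$b$ and $D=2$. The process generated by $\mathcal A$ is
\[
\bm w_s=\Gamma_{s,0}\bm w+\bm n_s,\qquad
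\bm n_s=\sqrt{2D}\int_0^s\Gamma_{s,s'}\bm e_0\,dB_{s'},\qquad
\Gamma_{s,s'}=e^{\gamma(y_s-y_{s'})}J_sJ_{s'}^{-1}.
\]
At a fixed flow, $\bm w_s$ is Gaussian.

A real Gaussian variable with mean $m$ and variance $v$ has moment of order $-\beta$ at most
$C\max(|m|,\sqrt v)^{-\beta}$, because $\beta<1$. Apply this to the projections of $\bm w_s$ on its
mean and on the principal axis of its covariance. The variance along that axis is at least
$D\int_0^s|\Gamma_{s,s'}\bm e_0|^2ds'$. For $s\ge1$, Jensen's inequality then gives
\[
\E\big[|\bm w_s|^{-\beta}\mid\text{flow}\big]\le
C\min\Big\{|\Gamma_{s,0}\bm w|^{-\beta},\ \int_0^1|\Gamma_{s,s'}\bm e_0|^{-\beta}ds'\Big\}.
\]
Define $\phi=(1+|\bm w|^2)^{-\beta/2}$ and $\mathcal P_s\phi(\bm w)=\E[e^{-\eta y_s}\phi(\bm w_s)]$.
By Eq.~(\ref{growth}) and the independence of increments,
\[
\mathcal P_s\phi\le Ce^{\Lambda s}\min\{|\bm w|^{-\beta},1\}\le Ce^{\Lambda s}\phi .
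\]
Choose $s_0$ with $\mathcal P_{s_0}\phi\le\phi/2$, and put
$H=\int_0^{s_0}\mathcal P_s\phi\,ds$. Then
\begin{equation}
\mathcal A(z^{-\eta}H)=z^{-\eta}(\mathcal P_{s_0}\phi-\phi)\le-\tfrac12z^{-\eta}\phi .
\label{AH}
\end{equation}

The ratio $(1+|\bm w_s|)/(1+|\bm w|)$ and its inverse are at most
$(1+\|\Gamma_{s,0}\|+\|\Gamma_{s,0}^{-1}\|)(1+|\bm n_s|)$. All moments of this factor are bounded for
$s\le s_0$. Differentiating under the average, we find
\begin{equation}
H\asymp\phi,\qquad |\nabla^lH|\le C(1+|\bm w|)^{-l}\phi,\qquad l=1,2 .
\label{symbol}
\end{equation}

Now return to the exact dynamics. The exact two-particle field is
\[
z\Big\{2f(x)\partial_x-f'(x)\partial_y+2\big[e^bf(x+a)-f(x)\big]\partial_a
-\big[e^bf'(x+a)-f'(x)\big]\partial_b\Big\},
\]
and it differs from its linearization by $z\,O(\varrho^2)\nabla_\varrho$. On functions of
$(y,a,b)$, the molecular part of $z^{-2}\mathcal L$ is
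\[
z^{-4}\big[(\partial_y-\partial_b)^2-(\partial_y-\partial_b)+e^{-2b}(\partial_b^2-\partial_b)\big]
+2\varepsilon z^{-2}\partial_a^2 .
\]
Thus, for $\varrho\le1\le z$, a term of $z^{-2}\mathcal L-\mathcal A$ with $l$ derivatives in $\bm w$ has
a coefficient $O[(\varrho+z^{-2})(1+|\bm w|)^l]$. By Eqs.~(\ref{AH}) and (\ref{symbol}), the function
$u=z^{-\eta}H(z^\gamma\bm\varrho)$ obeys $\mathcal Lu\le-C^{-1}z^2u$ for $\varrho\le\delta$ and
$z\ge h$, if $\delta$ is small and $h$ is large.

Multiply $u$ by a smooth cutoff in $\bm\varrho$, equal to $1$ for $\varrho\le\delta/2$ and to $0$ for
$\varrho\ge\delta$. Call the result $u_{ij}$ for the ordered pair of particles $(i,j)$. In the cutoff
region $u$ and its derivatives in $(y,a,b)$ are $O(z^{-\alpha})$. Hence, at any separation,
\begin{equation}
\mathcal Lu_{ij}\le-C^{-1}z_i^2u_{ij}+Cz_i^{2-\alpha},\qquad z_i\ge h .
\label{pair}
\end{equation}

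\subsection{Moments}

For $k\ge2$ particles let $z_-$ and $z_+$ be the smallest and the largest height. Define
\begin{equation}
U=\sum_{i\ne j}u_{ij}+\sum_{i,j}z_i^{1-\alpha}z_j^{-1}\ \ge\ z_-^{-\alpha}.
\label{U}
\end{equation}
The second sum controls configurations with very different heights. We have
$\mathcal Lz^{-1}=-2z+2z^{-3}$. For $i\ne j$, $z_-\ge1$ and $\alpha\ge3$ it follows that
\[
\mathcal L\big(z_i^{1-\alpha}z_j^{-1}\big)\le-2z_i^{1-\alpha}z_j+Cz_-^{2-\alpha}.
\]
Indeed, the term with both derivatives on particle $i$ is $O(z_i^{3-\alpha}z_j^{-1})$, and the mixed
term is $O(z_i^{2-\alpha})$. The diagonal terms obey
$\mathcal Lz_i^{-\alpha}\le Cz_-^{2-\alpha}$. Together with Eq.~(\ref{pair}), this gives for
$z_-\ge h$
\begin{equation}
\mathcal LU\le Cz_-^{2-\alpha}-2z_-^{1-\alpha}z_+-C^{-1}\sum_{i\ne j}z_i^2u_{ij}.
\label{LU}
\end{equation}

The right-hand side is negative if $z_+\ge C_1z_-$ with $C_1$ large. Suppose instead that
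$z_+<C_1z_-$ and that some pair has $\varrho_{ij}\le\delta'<\delta/2$. For this pair,
\[
z_i^2u_{ij}\ge C^{-1}C_1^{2-\alpha}z_-^{2-\alpha}(\delta'+h^{-\gamma})^{-\beta}.
\]
So Eq.~(\ref{LU}) is again negative once $\delta'$ is small and $h$ is large.

Stop the particles when $z_-\le h$, or when $z_+\le C_1z_-$ and all $\varrho_{ij}\ge\delta'$. Before
this moment $U$ is a nonnegative local supermartingale. In the first case we stop with
$F_k\le1\le h^\alpha U$. In the second case $F_k\le Cz_-^{-\alpha}\le CU$ by Eq.~(\ref{sep}). If the
particles are never stopped before one of them escapes, they do not all hit the wall. The strong
Markov property and optional stopping therefore give $F_k\le CU$ at the initial configuration.

For points at a common large height, with horizontal distances $|a_{ij}|\le\pi$, this reads
\begin{equation}
F_k\le Cz^{-\alpha}\sum_{i<j}\big(|a_{ij}|+z^{-\gamma}\big)^{-\beta}.
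\label{upper}
\end{equation}
At coincident points Eq.~(\ref{upper}) gives $\eta_k\ge\alpha-\gamma\beta$. Integration along the
wall gives $\zeta_k\ge\alpha$, since $\beta<1$. Both hold throughout the range (\ref{range}).

The maximum in Eq.~(\ref{main}) is attained at some $\beta_*\in(0,1)$, because
$p'(0)>\gamma-1/2>p'(1)$. Moreover $p(\beta_*)+\beta_*/2<p(1)+1/2\le n_0+2$. For $k=n_0$ we may
therefore take $\beta=\beta_*$ and let $\alpha$ increase to $p(\beta_*)+\beta_*/2$. This gives
$\eta_{n_0}\ge\eta_*$. Section \ref{sec:tongues} gave $\eta_n\le\eta_*$ for all integer $n$, and the
moments are monotone in $n$. Equation (\ref{main}) follows.

Small $\beta$ and Eq.~(\ref{slope}) give $\eta_2>3$. The limit $\beta\to1$ gives the lower bound on
$\zeta_n$. This completes the proof of Eq.~(\ref{second}).

In the simulations of Ref.~\cite{CL} the scalar is injected near an absorbing wall. For integer $n$
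the proof covers this case too, with a continuous nonzero source $S(z)\ge0$ supported in $z\le1$.
Then $F_n=\E\prod_i\int_0^{T_i}S(z_i)\,dt$ is bounded, is bounded below on compact sets, and solves
Eq.~(\ref{gen}) above the source. Also $\langle\theta\rangle\asymp z^{-3}$ and
$M\le C\int m\,dt$. These are the only properties of the scalar that we used, if
Eq.~(\ref{upper}) is applied with $k=n$.

\section{Particular Flows}
\label{sec:flows}

\subsection{Single Harmonic}

The main flow of Ref.~\cite{CL} has $f_1=\cos x$ and $f_2=\sin x$. Without rescaling $a$,
Eq.~(\ref{M}) becomes $\mathcal M=X_0^2-3X_0+(\frac32X_2-\frac12X_3)^2$. On the circle this is
\[
\mathcal Mg=\tfrac12(5-3\cos2\varphi)g''+\tfrac32(\beta+4-2p)\sin2\varphi\,g'
+\big[\Lambda_0-3\beta(p-2)\cos2\varphi\big]g ,
\]
where $\Lambda_0=p(p-3)+\frac94\beta(\beta-2)$. On $g_j=\cos2j\varphi$ it acts by
\begin{equation}
\mathcal Mg_j=(\Lambda_0-10j^2)g_j+3\big(j+\tfrac\beta2\big)(j+2-p)g_{j+1}
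+3\big(j-\tfrac\beta2\big)(j+p-2)g_{j-1}.
\label{rec}
\end{equation}

Take $p=9/2$, $\beta=1$ and the positive function $g=150-120g_1+22g_2-g_3$. Equation (\ref{rec})
gives
\[
\mathcal Mg=45-19.5\,g_1-12.25\,g_2+3\,g_3-5.25\,g_4\ \ge\ 5 .
\]
Hence $\Lambda(9/2,1)>0$, so that $p(1)<9/2$ and $n_0\le3$. We have proved that for this flow
\begin{equation}
\eta_n=\eta_*\quad(n\ge3),\qquad 3<\eta_2\le\eta_*<9/2,\qquad \zeta_n<4+n/2 .
\label{single}
\end{equation}
Equation (\ref{CLformula}) gives $\eta_n>4.56$ and $\zeta_n>4+n/2$ for all $n\ge2$. It thus fails at
every such order.

The Fourier coefficients of the eigenfunction form the decaying solution of a three-term
recurrence. With $q=(p-1)(p-2)$ and $\omega=\beta(2-\beta)/4$ we have $\Lambda_0=q-2-9\omega$, and
Eq.~(\ref{pdef}) becomes
\begin{equation}
\Lambda_0=\cfrac{18\,\omega q}{D_1+\cfrac{P_1}{D_2+\cfrac{P_2}{D_3+\cdots}}},\qquad
D_j=10j^2-\Lambda_0,\qquad P_j=9\big[j(j+1)+\omega\big]\big[q-j(j+1)\big].
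\label{cf}
\end{equation}
The relevant branch starts at $p(0)=3$. Truncating the fraction at $D_4$ gives the rounded values
\[
\begin{array}{c|ccccccc}
\beta&0&0.4&0.5&0.6&0.8&0.9&1\\ \hline
p(\beta)&3&3.751&3.913&4.062&4.299&4.370&4.396
\end{array}
\]
None of the proofs depends on these numbers. They give
\begin{equation}
\eta_*\approx3.92\quad(\varepsilon>0),\qquad \eta_*\approx3.16\quad(\varepsilon=0).
\end{equation}
The choice $\beta=0.4$ in Eq.~(\ref{upper}) bounds $\eta_2$ from below by about $3.55$ and $3.15$,
respectively. For the integral scalar, Eq.~(\ref{second}) gives approximately
$4\le\zeta_2\le4.90\le\zeta_3\le5.40$ and $\zeta_6\le6.90$. The corresponding predictions of
Eq.~(\ref{CLformula}) are $5.56$, $8$ and $15$.

The origin of the difference can be seen in Eq.~(\ref{M}). The closure behind
Eq.~(\ref{CLformula}) replaces the correlator of normal velocities by its value at zero horizontal
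separation. This removes the term $c_2(a\partial_b)^2$, which describes the tilting of a tongue.
That term has the same degree of homogeneity in $\bm\varrho$ as the others, so it remains relevant
however narrow the tongue is.

\subsection{Higher Dimensions}

Let $d\ge3$ and assume the nondegeneracy stated before Eq.~(\ref{higher}). The flows of
Ref.~\cite{CL} have this property. Up to normalization, at $\bm x=0$ they give
$f_i=\sum_j\xi_{1ij}$, $\partial_jf_i=\xi_{2ij}$ and $\partial_j\nabla\cdot\bm f=-\xi_{1jj}$, with
independent noises $\xi_{1ij}$, $\xi_{2ij}$.

In Eq.~(\ref{Y}), the components $\bm f$ and $\nabla\nabla\cdot\bm f$ supply the directions
$b\partial_{a_i}$ and $a_i\partial_b$. These generate the Lie algebra of $SL(d)$. The trace of
$\nabla\bm f$ moves $y$. The noise directions thus generate the whole Lie algebra of
$\mathbb R\times SL(d)$. By the support theorem \cite{SV}, $(y_1,G_1)$ lies in any given nonempty open
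subset of this group with positive probability.

For $1/d<\sigma\le\gamma$, the conditions $y<-1$ and $e^{(\sigma-1/d)y}\|G\|<1/2$ define such a
subset. So $I(1)>1$ for large $\eta$. Equation (\ref{lowerexp}), with $\sigma$ arbitrarily close to
$1/d$, proves Eq.~(\ref{higher}). Since also $\eta_n\ge3$, both formulas in Eq.~(\ref{CLformula})
fail at large $n$.

The strict inequality $\eta_n>3$ need not persist in three dimensions. Take $\varepsilon=0$ and three
unit vectors $\bm k$ at angles of $120^\circ$, with amplitudes $\bm A=\bm k/\sqrt3$. The operator
$\mathcal M$ is then the average over $\bm k$ of the single-harmonic operators in the planes
$(a_k,b)$, where $a_k=\bm k\cdot\bm a$.

The weight $e^{-3y_s}$ is a martingale. It defines a new probability measure, in which $X_0$ is
replaced by $X_0+3$ and $y$ has drift $-3$. For this measure, on the sphere $\varrho=1$, the drift of
$\ln\varrho$ is
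\[
\frac13\sum_{\bm k}\big(17a_k^2+5b^2-8a_k^4-10a_k^2b^2-2b^4\big)
=\tfrac{11}2|\bm a|^2+3b^2\le\tfrac{11}2 .
\]
We used the fact that $a_k^2$ and $a_k^4$ average to $|\bm a|^2/2$ and $3|\bm a|^4/8$. The martingale
part of $\ln\varrho$ is $o(s)$. Therefore $e^{2y_s}\|J_s\|\le e^{-s/2+o(s)}$ almost surely, and
$I(s)\to\infty$ for $\sigma=2$ and every $\eta>3$. Equations (\ref{lowerexp}) and (\ref{mean}) give
\begin{equation}
\eta_n=3\qquad\text{for all }n\ge1 .
\end{equation}
For this flow the exponent of Ref.~\cite{LT} is exact in the presence of diffusion.

\section{Conclusion}

In two dimensions the high moments of a passive scalar in the peripheral region share one exponent,
given exactly by Eq.~(\ref{main}). It measures the probability that a scalar element reaches a given
height undiluted. Diffusion always raises this exponent above $3$, in qualitative agreement with
Ref.~\cite{CL}, but it does not make the exponents grow indefinitely with the order. The value
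depends on the flow through the single parameter $\chi$. It also depends on whether diffusion along
the wall is retained.

Our statements concern the limit $z\to\infty$, with prefactors that depend on $n$. The simulations of
Ref.~\cite{CL} were confined to $z<100$ and reported exponents close to Eq.~(\ref{CLformula}) for
several flows. With the quoted parameters, their averaging time of $10^7$ time slots amounts to
between $5$ and $80$ relaxation times $(\kappa\mu)^{-1/2}$ of the layer. A slow crossover, or
insufficient sampling of the undiluted tongues, could account for the difference. We have not tested
either explanation.

We have only bounds for $\zeta_n$, and for $\eta_n$ below the order $n_0$. The saturated value for a
general flow in $d\ge3$ also remains open. Our upper estimate uses $\beta<1$, and in two dimensions it
is the symmetry $\beta\to2-\beta$ that places the optimum in this range.

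\end{document}
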